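\documentclass[notitlepage,aps,nofootinbib,twocolumn,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\beq{\begin{equation}\begin{aligned}}
\def\eeq{\end{aligned}\end{equation}}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{A QCD R-Axion without Planckian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous R-symmetry is a natural candidate for the Peccei-Quinn symmetry, but cancelling the cosmological constant without explicitly breaking it has appeared to require Planckian field values. We show that it does not. We construct a renormalizable Wess-Zumino model, with canonical K\"ahler potential and generic superpotential, whose only U(1) symmetry is an R-symmetry. In supergravity it has a locally stable Minkowski vacuum with every expectation value below $10^{-4}\Mp$. A clockwork chain makes the R-charges exponentially large, so that the Dine-Festuccia-Komargodski bound is obeyed while the R-axion is a QCD axion with $f_a\sim10^{11}$~GeV. The number of fields grows as $\log_2(\Mp/f_a)$, which is optimal for renormalizable singlet sectors up to an additive constant. A discrete subgroup free of SU(3) and SU(2) anomalies suffices to protect the axion quality.
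\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The Peccei-Quinn (PQ) solution of the strong CP problem \cite{PQ} needs a spontaneously broken U(1) with a QCD anomaly, and supersymmetry offers a candidate in U(1)$_R$. The obstacle is the cosmological constant. Cancelling it requires $\langle W\rangle\simeq\mg\Mp^2$, and $W$ carries R-charge. A constant in $W$ gives the R-axion a large mass, and such a constant has been regarded as unavoidable when all scales lie far below $\Mp$ \cite{BPR}. If $\langle W\rangle$ arises spontaneously, the bound of Dine, Festuccia \& Komargodski (DFK) \cite{DFK} points to a Planckian decay constant \cite{CDFU,deAlwis}.

Unwin \& Yildirim \cite{UY} proposed to cancel the vacuum energy with the R-symmetric hidden sector of Claudson, Hall \& Hinchliffe \cite{CHH}, and to break U(1)$_R$ at $10^{11}$~GeV in the visible sector. Unwin \cite{Unwin} has since pointed out that the intermediate scale axion of that model belongs to a second, accidental PQ symmetry, while its R-axion remains Planckian. Ref.~\cite{Unwin}, the closest work to ours, obtains an intermediate scale R-axion from a specially chosen K\"ahler potential and a mixed $F$- and $D$-term uplift. As stressed there, this is an effective construction. It involves a Planckian expectation value (VEV), so the vacuum is not under full control without a UV completion. It also needs a Fayet-Iliopoulos term of order $\Mp^2$ and, barring a further tuning, a gauge coupling of order $\mg/\Mp$.

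In this paper we give a calculable model with none of these features. Its properties are as follows.
\begin{itemize}
\item The sector which breaks supersymmetry and U(1)$_R$ is renormalizable, with canonical K\"ahler potential and no gauge fields. It contains every renormalizable term that U(1)$_R$ allows, and it has no other U(1) symmetry.
\item Its vacuum energy can be tuned to zero with all VEVs parametrically below $\Mp$. No other cancellation is needed in this sector.
\item The R-axion is the QCD axion, with $f_a$ at an intermediate scale.
\item A discrete subgroup of U(1)$_R$ forbids all R-violating singlet operators of degree below 14.
\end{itemize}
The idea is that the DFK bound constrains VEVs multiplied by R-charges. Large charges satisfy it with small VEVs, and they enhance the QCD anomaly by the same factor.

We generate the charges with a version of the clockwork mechanism \cite{clock}, which has been applied to ordinary PQ symmetries in e.g.~\cite{clockQCD}. The supersymmetry breaking fields are those of Carpenter, Dine \& Festuccia \cite{CDF}, and the Standard Model charges belong to the family given in \cite{UY}. What is new is the use of a clockwork R-symmetry to generate $\langle W\rangle$, and the resulting vacuum.

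In Section~\ref{sec:2} we explain why large charges are needed and define the model. Section~\ref{sec:3} derives the vacuum. Section~\ref{sec:4} gives a benchmark and a lower bound on the number of fields, and Section~\ref{sec:5} treats the axion quality. Section~\ref{sec:6} concludes and lists what remains open.

\section{U(1)$_R$ as the only PQ symmetry}
\label{sec:2}

\subsection{Two Decay Constants}

Let the scalars transform as $\Phi_i\to e^{iR_i\alpha}\Phi_i$, with $R[W]=2$, and take $K=\sum_i|\Phi_i|^2$. The Goldstone mode $\alpha$ has kinetic term $\frac12f_R^2(\partial\alpha)^2$ and shifts $\bar\theta$ by $\cN\alpha$, where
\beq\label{fR}
f_R^2=2\sum_iR_i^2|\Phi_i|^2,\qquad \cN=2\sum_\psi R_\psi T(r_\psi).
\eeq
The second sum runs over Weyl fermions, and $T$ is the SU(3) Dynkin index. The mass and couplings of the axion are set by
\beq\label{fa}
f_a=f_R/|\cN| .
\eeq

We first recall the DFK argument in its supergravity form \cite{DFK,deAlwis}. R-symmetry gives
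\beq
\sum_iR_i\Phi_iD_iW=\Big(2+\sum_i\frac{R_i|\Phi_i|^2}{\Mp^2}\Big)W,
\eeq
and a Minkowski vacuum has $\sum_i|D_iW|^2\le3|W|^2/\Mp^2$, with or without $D$-terms. Write $\rho^2=\sum_i|\Phi_i|^2$ and apply the Cauchy-Schwarz inequality to both sums. For $W\ne0$ and $\rho\le\Mp$ this gives
\beq\label{bound}
f_R\ge\frac{2\sqrt2\,\Mp}{\sqrt3+\rho/\Mp}>\Mp .
\eeq
Thus in this class of theories $f_a\ll\Mp$ is possible only if $|\cN|>\Mp/f_a$. Ref.~\cite{Unwin} changes $K$ in order to lower $f_R$. We keep $K$ canonical and raise $\cN$.

\subsection{The R-Symmetric Superpotential}

We introduce singlets $\phi_0,\dots,\phi_n$ and $\bar X,Y,\bar Y,Z$, where $n\geq6$ is even, and write $X\equiv\phi_n$. The superpotential is $W=W_{\rm ch}+W_{\rm O}$, with
\beq\label{W}
W_{\rm ch}&=\Lambda^2\phi_0+\sum_{j=1}^n(-1)^j\kappa_j\,\phi_{j-1}^2\phi_j ,\\
W_{\rm O}&=Z(\lambda X\bar X-\gamma\phi_1\phi_3)+mX\bar Y+\bar m\bar XY .
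\eeq
Polynomials of the chain type are familiar from Landau-Ginzburg models \cite{KS}. With $\gamma\phi_1\phi_3$ replaced by a constant, $W_{\rm O}$ is the O'Raifeartaigh model of \cite{CDF}.

Requiring R-charge 2 for each term of $W_{\rm ch}$ gives $R_0=2$ and $R_j=2-2R_{j-1}$, so that
\beq\label{Rj}
R_j=\frac{2+4(-2)^j}{3}=2,\,-2,\,6,\,-10,\,22,\dots
\eeq
We define $q\equiv R_n\simeq\frac43\,2^n$. The four terms of $W_{\rm O}$ then fix the remaining charges, which are listed in Table~\ref{tab}. Since this solution is unique, there is no non-R U(1) acting on the singlets. In Appendix~\ref{app:A} we show that eq.~(\ref{W}) is the most general renormalizable superpotential with these charges.

There are $n+5$ terms and $n+5$ fields, and the matrix of exponents is invertible. All the couplings can therefore be made real and positive by rephasing. We set $\bar m=m$ to shorten the formulae. The minimum found below is nondegenerate, so it survives departures from this choice.

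\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c||c|c|}
\hline
Field & U(1)$_R$ & Field & U(1)$_R$\\
\hline
$\phi_j$ & $R_j$ & $Q$ & $1$\\
$X$ & $q$ & $U^c,\ L$ & $(8q-1)/3$\\
$\bar X$ & $-q-12$ & $D^c$ & $(1-2q)/3$\\
$Y$ & $q+14$ & $E^c$ & $(5-10q)/3$\\
$\bar Y$ & $2-q$ & $H_u$ & $(4-8q)/3$\\
$Z$ & $14$ & $H_d$ & $(2+2q)/3$\\
\hline
\end{tabular}
\caption{R-charges of the superfields. They are all integers when $n$ is a multiple of 6.}
\label{tab}
\end{table}

\subsection{The $\mu$-term and the QCD Anomaly}

The MSSM charges in Table~\ref{tab} allow the Yukawa couplings and the Weinberg operator. In the notation of \cite{UY} they have $A\equiv R[H_uH_d]=2-2q$. We connect the two sectors by Kim-Nilles operators \cite{KN,BM} with coefficients of order one,
\beq\label{KN}
W_\mu=\frac{X^2}{\Mp}H_uH_d+\frac{\bar X^2}{\Mp}\sum_{a=1}^k\Psi_a\bar\Psi_a .
\eeq
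The $k$ pairs $\Psi,\bar\Psi$ fill $\mathbf 5+\bar{\mathbf 5}$ multiplets. They are needed only for the axion quality, and elsewhere one may take $k=0$. We give the components of $\bar\Psi$ the charges of $D^c$ and $L$, which lets them decay.

The gluino contributes $6$ to $\cN$, the quarks contribute $-3A$, and each pair contributes $-2R[\bar X]$. Hence
\beq\label{N}
\cN=6q+2k(q+12).
\eeq
Hypercharge and baryon number have no QCD anomaly, so U(1)$_R$ is the only PQ symmetry.

\section{An R-symmetric Minkowski Vacuum}
\label{sec:3}

We first solve the chain and the rigid tree-level theory exactly, with $\gamma\phi_1\phi_3$ frozen at its VEV. We then lift the flat direction at one loop. Finally we restore the full $\gamma$ coupling and gravity, both of which are small perturbations.

\subsection{Generating $\langle W\rangle$}

Denote the terms of $W_{\rm ch}$ by $t_0,\dots,t_n$. At fixed $X$, the conditions $\phi_j\partial_jW_{\rm ch}=0$ for $j<n$ read
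\beq\label{chain}
t_j+2t_{j+1}=0\quad\Rightarrow\quad t_j=(-\tfrac12)^j\,t_0 .
\eeq
These equations are linear in the $\ln\phi_j$, and their homogeneous solution is $\delta\ln\phi_j\propto R_j$. There is thus one positive solution for each $X>0$. If $v_j$ is the solution at $X=x$, then
\beq\label{sol}
\phi_j=v_j\Big(\frac Xx\Big)^{R_j/q},\qquad W_{\rm ch}=w\Big(\frac Xx\Big)^{2/q}.
\eeq
Evaluating $X\partial_XW_{\rm ch}=t_n$ at $X=x$ gives
\beq\label{w}
w=\tfrac12\,q\,t_n .
\eeq
For large $q$ the superpotential in eq.~(\ref{sol}) is nearly constant, although it has R-charge exactly 2. This is what replaces the usual constant term.

It is convenient to specify the VEVs and derive the couplings. We take, for $0\le j<n$,
\beq\label{profile}
v_j=2^{(n-1-j)/3}\,u,\qquad u\ll x .
\eeq
This solves eq.~(\ref{chain}) for equal couplings $\kappa_1=\dots=\kappa_{n-1}=\kappa$, together with
\beq\label{couplings}
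&\Lambda^2=2^{2/3}\kappa v_0^2,\qquad \kappa_n=2^{-1/3}\kappa\,u/x,\\
&|t_{j<n}|=2^{2/3}\kappa v_j^3,\qquad t_n=2^{-1/3}\kappa u^3 .
\eeq
In particular $w\simeq\frac23t_0\simeq1.06\,\kappa v_0^3$.

Appendix~\ref{app:B} proves two facts that hold uniformly in $n$. First, every singular value of the mass matrix $\mathcal M$ of $\phi_0,\dots,\phi_{n-1}$ is at least
\beq\label{gap}
M_g=2t_n/u^2=2^{2/3}\kappa u .
\eeq
Second, if eq.~(\ref{chain}) is perturbed to $t_j+2t_{j+1}=-J_j$, then at fixed $X$ and to first order
\beq\label{resp}
\max_j\Big|\frac{\delta\phi_j}{\phi_j}\Big|\le2\sum_i\Big|\frac{J_i}{t_i}\Big| .
\eeq
The large charges therefore do not amplify perturbations of the chain.

\subsection{Supersymmetry Breaking}

For now, replace $\gamma\phi_1\phi_3$ by $\xi\equiv\gamma v_1v_3$, and assume $\lambda\xi>m^2$. The $F$-terms of $Z,Y,\bar Y$ alone give
\beq\label{V0}
V\ge|\lambda X\bar X-\xi|^2+m^2\big(|X|^2+|\bar X|^2\big).
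\eeq
Up to a phase rotation, the right side has a unique and nondegenerate minimum, at $X=\bar X=x$ with value $F^2$, where
\beq\label{xF}
x^2=\frac\xi\lambda-\frac{m^2}{\lambda^2},\qquad F^2=\frac{m^4}{\lambda^2}+2m^2x^2 .
\eeq
We choose $\gamma$ so that this $x$ is the one used in eq.~(\ref{sol}). Define
\beq\label{defs}
\tan\omega=\frac{\sqrt2\lambda x}{m},\quad h=\lambda\cos\omega,\quad \eta=\frac{t_n}{mx^2},
\eeq
so that $hF=m^2$ and $\sqrt2\,mx=F\sin\omega$. We regard $\lambda,\kappa,\omega$ as fixed, with $\lambda$ and $\kappa$ perturbative. Then $\eta=\mathcal O(u^3/x^3)$ is small.

All other $F$-terms can be set to zero. Those of the chain vanish by eq.~(\ref{sol}). The remaining two are
\beq
W_X=\lambda xZ+m\bar Y+\frac{t_n}x,\qquad W_{\bar X}=\lambda xZ+mY ,
\eeq
and they vanish on the complex line
\beq\label{valley}
Z=-S\cos\omega,\quad Y=\frac{S\sin\omega}{\sqrt2},\quad \bar Y=Y-\eta x .
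\eeq
This line saturates eq.~(\ref{V0}), so it is a global minimum of the rigid potential. Since $\mathcal M$ is invertible and $m\neq0$, the only massless scalars are $S$ and the Goldstone mode. Along the line,
\beq\label{Wval}
W=w-t_n+FS,\qquad \sum_i\Phi_iW_i=FS-t_n .
\eeq

One can now see how the DFK bound is met. At $S=0$ the identity $2W=\sum_iR_i\Phi_iW_i$ has a single nonzero term, $(2-q)\bar YW_{\bar Y}=(q-2)t_n$. The small VEV $\bar Y=-\eta x$ supports a large $\langle W\rangle$ because its charge is large.

\subsection{Lifting the Flat Direction}

Neglect for a moment the mixing of $X$ with the chain. The combinations $X_\pm=(X\pm\bar X)/\sqrt2$ then have Dirac masses $m_+=m/\cos\omega$ and $m_-=m$, pairing with the two combinations of $Z,Y,\bar Y$ orthogonal to $S$. They also have Majorana masses $\mp hS$, and holomorphic scalar masses squared of magnitude $\lambda|W_Z|=m^2$. These are two copies of the basic O'Raifeartaigh spectrum \cite{IS}. For $a=\pm$, the real scalars have mass matrices
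\beq
\begin{pmatrix}m_a^2+h^2|S|^2\pm m^2& h|S|m_a\\ h|S|m_a& m_a^2\end{pmatrix},
\eeq
and the fermions have the same matrix without the term $\pm m^2$. Taking determinants at Euclidean momentum squared $s$ gives the one-loop potential
\beq\label{V1}
V_1&=\sum_{a=\pm}\int\frac{s\,ds}{32\pi^2}\ln\Big[1-\frac{m^4(s+m_a^2)^2}{\Delta_a^2}\Big],\\
\Delta_a&=(s+m_a^2)^2+s\,h^2|S|^2 .
\eeq
The divergence is independent of $S$. The integrand increases with $|S|$, so the minimum lies at $S=0$, as stated in \cite{CDF}. Expanding $V_1={\rm const}+m_S^2|S|^2+\cdots$, we find
\beq\label{mS}
m_S^2&=\frac{h^2m^4}{16\pi^2}\sum_{a=\pm}\int_0^\infty\frac{s^2\,ds}{(s+m_a^2)^2[(s+m_a^2)^2-m^4]}\\
&>(2\ln2-1)\,\frac{h^2m^2}{16\pi^2},
\eeq
where the last expression is the $a=-$ term.

We now include the chain. Its spectrum is supersymmetric, and it mixes with the other fields only through the entry $b=\partial_X\partial_{n-1}W=2t_n/(ux)$. Integrating out the chain superfields at momentum squared $s$ multiplies the kinetic term of $X$ by $1+\zeta$ and gives $X$ a Majorana mass $m_X$. By eq.~(\ref{gap}),
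\beq
\zeta&=b^2\Big[\frac1{s+\mathcal M^2}\Big]_{n-1,n-1}\le\frac{b^2}{s+M_g^2}\le\frac{u^2}{x^2},\\
|m_X|&=b^2\Big|\Big[\frac{\mathcal M}{s+\mathcal M^2}\Big]_{n-1,n-1}\Big|\le\frac{b^2}{M_g}=2\eta m .
\eeq
Both bounds hold at all momenta, and both functions fall off at large $s$. There is no infrared enhancement, because the zero of the scalar determinant at $s=0$ is the Goldstone mode and does not move. Hence $m_S^2$ changes by a relative amount $\mathcal O(u^2/x^2)$, and the minimum shifts to $h|S|/m=\mathcal O(\eta)$.

The massive fields are barely displaced by $V_1$. For those in $W_{\rm O}$ this is the usual loop expansion. The chain-dependent part of $V_1$ at the minimum is $\mathcal O(b^2m^2/16\pi^2)$, whereas a fractional displacement $\delta$ of any chain field costs at least $M_g^2u^2\delta^2=b^2x^2\delta^2$. Thus $\delta=\mathcal O(\lambda^2/16\pi^2)$.

\subsection{Tuning the Cosmological Constant}

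We use the exact U(1)$_R$ to make $X$ real. The minimum found so far is then nondegenerate, and it persists under small perturbations. Two effects remain to be included. We work near $w=F\Mp/\sqrt3$ and write $\mg\simeq w/\Mp^2$.

The first is the field dependence of $\gamma\phi_1\phi_3$. It acts on the chain as a source $J_1=J_3\simeq-\xi Z$. By eq.~(\ref{resp}), each $\phi_j$ in eq.~(\ref{sol}) acquires a factor $1+\mathcal O(\xi Z/w)$, which is $1+\mathcal O(Z/\Mp)$. The induced auxiliary fields obey $F_j/v_j=\mathcal O(\mg)$, so for $\mg\ll M_g$ the chain may be eliminated supersymmetrically \cite{Brizi}. The $Z$-dependent corrections to $K$ are Planck suppressed, and
\beq
W_Z=\lambda X\bar X-\xi\Big(\frac Xx\Big)^{-12/q}\Big[1+\mathcal O\Big(\frac{\xi Z}w\Big)\Big].
\eeq
The power of $X$ changes eq.~(\ref{xF}) at relative order $1/q$. It does not lift $S$ at tree level, since it leaves $W$ linear in $Z,Y,\bar Y$. The bracket is a mass term for $Z$ of size $\xi^2/w=\mathcal O(\mg)$, which gives $S$ a tadpole of order $\mg F$.

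The second effect is gravity. For canonical $K$,
\beq\label{sugra}
e^{-K/\Mp^2}V=\sum_i\Big|W_i+\frac{\Phi_i^*W}{\Mp^2}\Big|^2-\frac{3|W|^2}{\Mp^2}.
\eeq
The chain feels this as a source $J_j=\mg v_j^2$. By eqs.~(\ref{couplings}) and (\ref{resp}), its fields shift by a fraction $\mathcal O(\mg/M_g)$. The massive fields of $W_{\rm O}$ feel forces of order $\mg F$ and shift by $\mathcal O(\mg)$. Along $S$, inserting eq.~(\ref{Wval}) gives
\beq
\delta V={\rm const}-4\mg F\,{\rm Re}\,S+\mathcal O(\mg^2|S|^2).
\eeq

The two tadpoles displace $S$ by $\mathcal O(\mg F/m_S^2)$. This must be small compared with the scale $m/h$ on which $V_1$ varies. The minimum therefore survives provided that
\beq\label{small}
\frac ux\ll1,\qquad \frac{\mg}{M_g}\ll1,\qquad \frac{\mg\,m}{m_S^2}\ll1 .
\eeq
Its energy is
\beq
\langle V\rangle=F^2-3w^2/\Mp^2 ,
\eeq
where each term has small relative corrections from loops and from the parameters in eq.~(\ref{small}).

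Now vary $u$ at fixed $x,m,\lambda,\kappa$, so that $w$ runs from half to twice $F\Mp/\sqrt3$. The minimum varies continuously and $\langle V\rangle$ changes sign. There is thus a point with
\beq\label{tune}
\langle V\rangle=0,\qquad w\simeq F\Mp/\sqrt3 .
\eeq

It remains to check that eqs.~(\ref{small}) and (\ref{tune}) are compatible. At fixed couplings $x^2\sim F\sim\mg\Mp$, and eq.~(\ref{w}) gives $(u/x)^3\sim\Mp/(qx)$. The third condition in eq.~(\ref{small}) holds for small enough $x/\Mp$. The first two become
\beq\label{window}
\Mp/x\ll q\ll(\Mp/x)^4 ,
\eeq
which allows a wide range of $n$. The largest VEV is $v_0\sim(\mg\Mp^2)^{1/3}$, parametrically below $\Mp$.

\subsection{The Axion Decay Constant}

The only massless singlet scalar in this vacuum is the R-axion. The sum in eq.~(\ref{fR}) is dominated by $X$ and $\bar X$, since $\sum_{j<n}R_j^2v_j^2\simeq0.4\,q^2u^2$. Using eqs.~(\ref{w}), (\ref{defs}) and (\ref{tune}),
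\beq\label{fRres}
f_R\simeq2qx\simeq\frac{4\sqrt2}{\sqrt3}\,\frac{\Mp}{\eta\sin\omega},
\eeq
in agreement with eq.~(\ref{bound}). The factor $q$ cancels against the anomaly of eq.~(\ref{N}), leaving
\beq\label{fares}
f_a\simeq\frac{x}{3+k}=\frac{\sin\omega}{3+k}\Big(\frac{\sqrt3\,\mg\Mp}{2h}\Big)^{1/2}.
\eeq
The R-axion is therefore an intermediate scale QCD axion, in a Minkowski vacuum where the only explicit breaking of U(1)$_R$ comes from its anomalies.

\section{Model Building}
\label{sec:4}

\subsection{A Benchmark}

Take $\Mp=2.435\times10^{18}$~GeV and
\beq
&\mg=10^6~{\rm GeV},\quad n=36,\quad k=4,\\
&\lambda=1,\quad\kappa=1/2,\quad\omega=\pi/4 .
\eeq
Table~\ref{tab2} lists the values given by the leading-order formulae above. The three parameters of eq.~(\ref{small}) are $0.06$, $2\times10^{-5}$ and $3\times10^{-4}$. The largest VEV is $9\times10^{-5}\Mp$, and the smallest dimensionless coupling is $\gamma$. The axion mass is $33~\mu$eV \cite{GdC}. Appendix~\ref{app:A} shows that R-invariant Planck-suppressed operators with coefficients of order one are small perturbations of this vacuum.

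\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
$q$ & $9.2\times10^{10}$ & $x$ & $1.2\times10^{12}$ GeV\\
$\eta$ & $5.0\times10^{-5}$ & $m$ & $1.7\times10^{12}$ GeV\\
$\kappa_n$ & $2.2\times10^{-2}$ & $u$ & $6.9\times10^{10}$ GeV\\
$\gamma$ & $2.3\times10^{-4}$ & $v_0$ & $2.2\times10^{14}$ GeV\\
$F$ & $4.2\times10^{24}$ GeV$^2$ & $\Lambda$ & $2.0\times10^{14}$ GeV\\
$M_g$ & $5.5\times10^{10}$ GeV & $m_S$ & $7\times10^{10}$ GeV\\
$f_R$ & $2.2\times10^{23}$ GeV & $f_a$ & $1.7\times10^{11}$ GeV\\
\hline
\end{tabular}
\caption{The benchmark vacuum at leading order.}
\label{tab2}
\end{table}

\subsection{The Minimal Number of Fields}

The benchmark has 41 singlets, and one may ask whether a few would suffice. Consider any model obeying eq.~(\ref{bound}) in which a renormalizable superpotential for $N_s$ singlets fixes their R-charges uniquely. Uniqueness is the statement that no ordinary PQ symmetry acts on them.

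Define $c_i=(3R_i-2)/4$ and $c_*=\frac12$. A monomial of degree $d$ has R-charge 2 precisely when
\beq\label{crule}
\sum_{i\in{\rm monomial}}c_i-(3-d)\,c_*=0 .
\eeq
For $d\le3$ these equations form a homogeneous integer system in $(c_i,c_*)$. It has rank $N_s$ and a one-dimensional kernel, and the absolute values of the coefficients in each row sum to 3.

We apply Theorem 1.1 of Freitas, Friedland \& Porta \cite{FFP}. It states that an integer matrix of rank $r$, with maximal absolute row sum 3 and nonzero kernel, has a nonzero null vector in which the magnitudes of any two nonzero entries differ by a factor of at most $2^r$. Hence $|c_i|\le2^{N_s-1}$, and so $|R_i|\le2^{N_s}$. The chain $W_{\rm ch}$ has $n+1$ fields and $c_n=2^n$, so it saturates the bound on $|c_i|$.

Suppose that the coloured fields are those of the MSSM, with the usual Yukawa couplings, together with vector-like triplets. Let $\mu$ and the triplet masses arise from singlet monomials $O_\mu$ and $O_a$ in $W$. The calculation of eq.~(\ref{N}) gives $\cN=3R[O_\mu]-\sum_aR[O_a]$. Thus $|\cN|\le2^{N_s}D$, where $D=3\deg O_\mu+\sum_a\deg O_a$. With eq.~(\ref{bound}), we obtain
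\beq\label{Ns}
N_s>\log_2\frac{\Mp}{Df_a}.
\eeq
For the minimal Kim-Nilles coupling ($D=6$) and $f_a\le10^{12}$~GeV, at least 19 singlets are needed.

Our model has $D=6+2k$ and $2^{N_s}<24q\le24f_R/(Df_a)$. By eq.~(\ref{fRres}), $N_s$ exceeds the right side of eq.~(\ref{Ns}) by about $\log_2[78/(\eta\sin\omega)]$. The vacuum of Section~\ref{sec:3} exists for any sufficiently small fixed $\eta$, so this excess need not grow with $\Mp/f_a$.

\subsection{Soft Terms and Vacuum Lifetime}

The statements in this subsection are order of magnitude estimates.

The visible sector couples to the singlets only through Planck-suppressed operators, so the sfermion masses are of order $\mg$. So are $\mu$ and the $\Psi$ masses, since $x^2/\Mp\sim\mg$. The $B\mu$ term also depends on $F_X/x$, which vanishes at tree level in the rigid theory. The $\bar Y$ equation of motion gives $F_X/x\sim\mg+\eta h^2m/16\pi^2$, and likewise for $\bar X$. The second term is $3\times10^5$~GeV in the benchmark, so $B\mu\sim\mg^2$.

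Since $\langle W\rangle\ne0$, anomaly mediation \cite{AMSB} and the $\Psi$ and Higgsino thresholds give Majorana gaugino masses of order $g^2\mg/16\pi^2$, which is several TeV. The Dirac partners used in \cite{UY,Unwin} are not needed, at the cost of a split spectrum. Four pairs $\Psi,\bar\Psi$ lower $\alpha_{\rm GUT}^{-1}$ by about 15, so the gauge couplings stay perturbative up to the unification scale.

The vacuum is metastable, as is the generic one in \cite{Unwin}. Along $S$, the barrier $V_1\sim h^2F^2/16\pi^2$ is overcome by the tadpole only at $|S|\sim h^2\Mp/16\pi^2$. This suggests a bounce action of order $(h^2/16\pi^2)^3\Mp^4/F^2$, which exceeds $10^{16}$ in the benchmark. We have not computed the multi-field bounce.

\section{Axion Quality}
\label{sec:5}

Planck scale violation of a PQ symmetry generically spoils the axion solution \cite{quality}. A known remedy is to impose only a discrete subgroup which may be gauged \cite{discrete,BM}. Here the large anomaly leaves a large subgroup available.

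\subsection{A Discrete R-symmetry}

Take $n$ to be a multiple of 6. Then $q\equiv2$ mod 3, and all charges in Table~\ref{tab} are integers. The transformations with $\alpha\in2\pi\mathbb Z/\cN$ form a group $\mathbb Z_\cN^R$ which QCD instantons respect. The SU(2) anomaly, from the winos, Higgsinos, quarks, leptons and $\Psi$, is
\beq
\cN_2={}&4+(A-2)+9(R[Q]-1)\\
&+3(R[L]-1)+2k(q+12)=\cN .
\eeq
Thus both non-abelian discrete anomaly conditions \cite{IR} hold without a Green-Schwarz mechanism. As usual, the hypercharge anomalies are not used as constraints. The gravitational and cubic anomalies depend on additional Standard Model singlets. As in \cite{UY}, we assume that such states cancel them, and we take these states to have no VEVs.

\subsection{Planck-Suppressed Operators}

We now impose only $\mathbb Z_\cN^R$ and set $k=4$, so that $\cN=14q+96$. An allowed superpotential operator which violates U(1)$_R$ has charge $2+\ell\cN$ with $\ell\neq0$. No singlet has charge larger in magnitude than $q+14$, and
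\beq
\frac{\cN-2}{q+14}=14-\frac{102}{q+14}.
\eeq
For $n\ge12$, a singlet operator of this kind therefore has degree at least 14. The same holds in $K$. The continuous R-symmetry is then accidental.

Some VEVs exceed $x$, so the degree alone does not fix the size of an operator. However, in the benchmark every singlet obeys
\beq\label{vevbound}
\frac{|\langle\Phi\rangle|}{\Mp}\le\Big(\frac x\Mp\Big)^{|R[\Phi]|/(q+14)} .
\eeq
For $X,\bar X,Y,\bar Y$ this holds because the VEV is at most $x$ and the exponent is at most 1. For the other fields the exponent is below $\frac12$, and the VEV is at most $v_0<\sqrt{x\Mp}$. The product $H_uH_d/\Mp^2$ obeys the same bound. Multiplying these inequalities, any monomial of charge $R$ has a VEV of at most $(x/\Mp)^{|R|/(q+14)}$ in Planck units.

Consider an R-violating term $\delta W=C\,O/\Mp^{d-3}$ of degree $d$, and take the worst case $|\ell|=1$. Its leading contribution to eq.~(\ref{sugra}) replaces one field by an $F$-term of size at most $F$, which removes a charge of at most $q+14$. Hence
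\beq
|\delta V|\lesssim2d\,|C|\,F\Mp^2\,(x/\Mp)^{13}.
\eeq
The terms proportional to $\mg\delta W$ are smaller by a factor of order $x/\Mp$. So are those from $K$, which are of order $F^2(x/\Mp)^{12}$. With the QCD susceptibility $\chi=(75.5~{\rm MeV})^4$ \cite{GdC}, the benchmark gives
\beq
|\bar\theta|\lesssim\frac{|\delta V|}\chi\lesssim2\times10^{-16}\,d\,|C| .
\eeq
For $d=14$ and $|C|=1$ this is more than four orders of magnitude below the experimental limit of about $10^{-10}$. Once $\mathbb Z_\cN^R$ is gauged, the $\cN$ minima of the QCD potential are identified, and the period of the axion is $2\pi f_a$. No super-Planckian field range remains.

\subsection{Proton Decay Operators}

The quark and lepton superfields have odd charges, while the Higgs fields and the singlets have even charges. The element $\alpha=\pi$ of $\mathbb Z_\cN^R$ is therefore R-parity, and it is unbroken. The operators $QQQL$ and $U^cU^cD^cE^c$ have charges $(8q+8)/3$ and $(4q+4)/3$, so they must be dressed with singlets. By eq.~(\ref{vevbound}), their coefficients in units of $1/\Mp$ are at most of order $(x/\Mp)^{8/3}\simeq2\times10^{-17}$ and $(x/\Mp)^{4/3}\simeq4\times10^{-9}$.

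\section{Concluding Remarks}
\label{sec:6}

We have shown that an exact continuous R-symmetry is compatible with a Minkowski vacuum in which all VEVs and mass parameters lie far below $\Mp$, and that its Goldstone boson can be an intermediate scale QCD axion. The contrary expectation \cite{BPR,CDFU} rests on R-charges of order one. Unlike the constructions of \cite{UY,Unwin}, the vacuum is determined by renormalizable interactions and does not depend on the form of $K$ at Planckian field values.

The price is a few dozen singlets with very large charges. Eqs.~(\ref{bound}) and (\ref{Ns}) show that a price of this kind is unavoidable in the class of theories considered. Because the gravitino charge is tiny compared with $q$, the R-axion behaves at low energy like an ordinary invisible axion, and would be hard to tell apart from one.

Several questions remain open. The cosmological constant and the weak scale are tuned. We have not specified the singlets which cancel the gravitational and cubic discrete anomalies, and we do not know whether a discrete gauge group of order $10^{12}$ can arise in quantum gravity. The benchmark $f_a$ is in the range of interest for axion dark matter, but the cosmology, including the selection of this vacuum and the abundance of the lightest superpartner, needs a separate study.

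\appendix

\section{R-invariant Operators}
\label{app:A}

We use the variables $c=(3R-2)/4$ and write $p=2^n\ge64$. The fields $Y$ and $\bar Y$ have half-integer values $p+\frac{21}2$ and $-p+\frac12$. The other singlets have integer values, which form a set $I$ with three classes:
\begin{itemize}
\item[(a)] the odd value $1$, for $\phi_0$;
\item[(b)] the values $-2$, $10$ and $-p-10$, for $\phi_1$, $Z$ and $\bar X$, which equal 2 mod 4;
\item[(c)] the values $(-2)^j$, for $\phi_j$ with $2\le j\le n$.
\end{itemize}
None of the following numbers lies in $I$:
\beq\label{list}
&-20,\quad p\pm12,\quad 2p+8,\quad 2p+20,\quad 3p-2,\\
&-p-16,\quad -p-22,\quad -3p-32 .
\eeq
By eq.~(\ref{crule}), a superpotential term of degree $d$ needs $\sum c=(3-d)/2$.

\emph{Degrees one and two.} For $d=1$ the only solution is $\phi_0$. For $d=2$ exactly one half-integer field appears, which gives $X\bar Y$ and $\bar XY$.

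\emph{Degree three.} Two half-integer fields sum to $2p+21$, $11$ or $1-2p$. These are odd and differ from $-1$, so no element of $I$ cancels them. All three fields therefore lie in $I$. If $\phi_0$ appears, it does so twice, giving $\phi_0^2\phi_1$. Otherwise zero or two fields are in class (b). The six possible pairs need a third value $4$, $-8$, $p$, $-20$, $p+12$ or $2p+20$. The first three give $\phi_1^2\phi_2$, $Z\phi_1\phi_3$ and $ZX\bar X$, and the others are in eq.~(\ref{list}). Finally, three powers of $-2$ sum to zero only if the lowest occurs exactly twice, which gives $\phi_{j-1}^2\phi_j$. This proves that eq.~(\ref{W}) is generic.

\emph{Degree four.} Three half-integer fields would need a fourth value $-3p-32$, $-p-22$, $p-12$ or $3p-2$, and all are excluded. With a single $\bar Y$ or $Y$, the other three values have an odd sum, so $\phi_0$ appears once. The remaining pair sums to $p-2$ or $-p-12$ respectively. In the first case one member is in class (b), and the other must be $p$, $p-12$ or $2p+8$. In the second case either both are in class (b), giving $\phi_1\bar X$, or they are $4$ and $-p-16$. The only quartic terms are thus $\phi_0\phi_1X\bar Y/\Mp$ and $\phi_0\phi_1\bar XY/\Mp$. They shift $m$ and $\bar m$ by about one percent in the benchmark.

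\emph{Higher degree.} For $d\ge5$, second derivatives of an operator are at most of order $v_0^3/\Mp^2\simeq\mg/\kappa$, and first derivatives are at most of order $v_0^4/\Mp^2\simeq10^{-4}F$. If the operator contains $\phi_j$, charge conservation requires a second field with $|R|\ge(|R_j|-2)/(d-1)$. Its VEV is at most of order $\max(x,d^{1/3}v_j)$. The source in eq.~(\ref{resp}) then satisfies $|J_j/t_j|\lesssim\mg x/(\kappa M_gu)$, which is below $10^{-3}$.

\emph{K\"ahler operators.} These change $V$ by relative amounts of order $\Phi/\Mp$ or smaller, like the supergravity terms already included. A kinetic mixing of $X$ or $\bar X$ with $Z$, $Y$ or $\bar Y$ at order $v_j/\Mp$ would enhance $F_X$ or $F_{\bar X}$. It would require $|R_j|=14$ or $|R_j|\ge q-14$ for some $j<n$, which does not occur.

\emph{Couplings to the visible sector.} A singlet monomial with the charge of $X^2$ or $\bar X^2$ has $\sum c=2p+1-d/2$ or $-2p-19-d/2$. For $d\le2$ the only solutions are $X^2$ and $\bar X^2$. For $d=3$, three half-integer fields give the wrong sum. A single half-integer field must be accompanied by $\phi_0$ and by a value $p-12$, $3p-2$, $-3p-32$ or $-p-22$, and all are excluded. Thus the singlet couplings to $H_uH_d$ and $\Psi\bar\Psi$ in eq.~(\ref{KN}) are complete through order $1/\Mp^2$.

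\section{Mass Gap and Response of the Chain}
\label{app:B}

The matrix $\mathcal M_{ij}=\partial_i\partial_jW_{\rm ch}$, with $0\le i,j<n$, is real, symmetric and tridiagonal. Its diagonal entries are $2t_{j+1}/v_j^2=-t_j/v_j^2$, and they alternate in sign. Let $P={\rm diag}\big((-1)^{j+1}\big)$. Then $P\mathcal M$ has positive diagonal entries $|t_j|/v_j^2$, and its off-diagonal part is antisymmetric. For any unit vector $z$,
\beq
\|\mathcal Mz\|\ge{\rm Re}\,(z^\dagger P\mathcal Mz)\ge\min_j\frac{|t_j|}{v_j^2}=M_g ,
\eeq
which proves eq.~(\ref{gap}).

With sources, $t_{j+1}=-\frac12t_j(1+J_j/t_j)$. Thus $t_j=(-\frac12)^jt_0e^{l_j}$, where $l_j=\sum_{i<j}\ln(1+J_i/t_i)$. The shifts $\delta_j=\delta\ln\phi_j$ at fixed $X$ obey
\beq\label{rec}
2\delta_{j-1}+\delta_j=\delta_0+l_j,\qquad\delta_n=0 .
\eeq
Iterating backwards from $j=n$ gives
\beq
\delta_j=-\sum_{i=j+1}^n\big(-\tfrac12\big)^{i-j}(\delta_0+l_i).
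\eeq
Let $l=\max_j|l_j|$. Setting $j=0$, and using $\sum_{i=0}^n(-\frac12)^i\ge\frac23$ for even $n$, we find $|\delta_0|\le\frac32l$. It follows that $|\delta_j|\le\frac12|\delta_0|+l\le2l$ for all $j$, which proves eq.~(\ref{resp}).

A change of couplings gives eq.~(\ref{rec}) with $l_j=\delta\ln(\Lambda^2/\kappa_j)$, so the same bound applies. Since $x$ is fixed by eq.~(\ref{xF}), no VEV is exponentially sensitive to the couplings.

\end{document}
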